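\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Kostant's problem for Kac--Moody algebras]{Kostant's tensor square problem and imaginary strings for symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostant conjectured that, for a simple Lie algebra, $V(\rho)\otimes V(\rho)$ contains $V(\nu)$ for every dominant $\nu\le 2\rho$. After a dilation of the weights this is known in finite and untwisted affine types. We prove the dilated statement for every symmetrizable Kac--Moody algebra. The main step is an analogue, valid up to dilation in all types, of the $\delta$-strings produced by the Virasoro algebra in affine type. Its proof uses chains in the Bruhat order. We also show that the undilated statement is false, already for the affine algebra $A_2^{(2)}$, and that the least dilation can equal the rank, even if the Cartan matrix is symmetric and the three weights are regular.
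\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $\fg$ be a complex symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, $i\in I$, and let $V(\lambda)$ be the irreducible module with dominant integral highest weight $\lambda$. A tensor product of two such modules decomposes as
\begin{equation}\label{E:decomp}
V(\lambda)\otimes V(\mu)=\bigoplus_\nu V(\nu)^{\oplus m_{\lambda,\mu}^\nu},
\end{equation}
where $\nu$ runs over the dominant weights with $\nu\le\lambda+\mu$. Fix a weight $\rho$ which takes the value $1$ on all simple coroots. For $\fg$ of finite type, Kostant conjectured that no term is missing from \eqref{E:decomp} when $\lambda=\mu=\rho$:
\begin{equation}\label{E:Kostant}
m_{\rho,\rho}^{\nu}\neq 0\quad\text{for every dominant }\nu\le 2\rho .
\end{equation}
In this paper we decide whether \eqref{E:Kostant}, and its weaker form in which the three weights may be dilated, hold for all symmetrizable Kac--Moody algebras.

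Berenstein and Zelevinsky \cite{BZ} proved \eqref{E:Kostant} in type $A$. Chiriv\`{\i}, Kumar and Maffei \cite{CKM} proved in all finite types that $m_{N\rho,N\rho}^{N\nu}\ne0$ for some $N\ge1$. In type $D$ one may now take $N=1$, by the saturation theorem of \cite{OAI}. Jeralds and Kumar \cite{JK} took up the question in infinite dimensions. They obtained the dilated statement for untwisted affine algebras, and \eqref{E:Kostant} itself for affine $\mathfrak{sl}_n$. Biswal and Jeralds \cite{BJ} study the related products $V(m\rho)\otimes V(n\rho)$ in finite and affine types. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\fg$ be a symmetrizable Kac--Moody algebra.
\begin{enumerate}
\item[(a)] For every dominant $\nu\le2\rho$ there is an integer $N\ge1$ such that $V(N\nu)$ occurs in $V(N\rho)\otimes V(N\rho)$.
\item[(b)] If the Cartan matrix of $\fg$ has an entry $\le-4$, then \eqref{E:Kostant} is false. In particular it is false for the affine algebra $A_2^{(2)}$.
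\item[(c)] For every $n\ge2$ one can choose $\fg$ with a symmetric $n\times n$ Cartan matrix, and a regular dominant $\nu\le2\rho$, so that $V(N\nu)$ occurs in $V(N\rho)\otimes V(N\rho)$ exactly when $N\ge n$.
\end{enumerate}
\end{theorem}

In finite type, Kapovich and Millson \cite{KM} conjectured that dilation is never needed if the Cartan matrix is symmetric, and also that it is never needed if the three weights are regular. Part (c) shows that for Kac--Moody algebras the two hypotheses together do not give any bound independent of $\fg$.

Part (a) comes from a statement about arbitrary regular weights. Let $\Pi(\lambda,\mu)$ be the set of dominant elements of $\lambda+\mu-\sum_i\bQ_{\ge0}\alpha_i$, and put
\begin{align*}
\Gamma(\lambda,\mu)&=\{\nu\in\Pi(\lambda,\mu): m_{N\lambda,N\mu}^{N\nu}\ne0\text{ for some }N\ge1\},\\
K&=\Bigl\{\beta\in\sum_i\bQ_{\ge0}\alpha_i:\ \langle\beta,\alpha_i^\vee\rangle\le0\text{ for all }i\in I\Bigr\}.
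\end{align*}
The cone $K$ is spanned by the antidominant positive imaginary roots \cite[Thm.~5.4]{Kac}. It is zero in finite type, and it equals $\bQ_{\ge0}\delta$ in affine type.

\begin{theorem}[Imaginary strings]\label{thm:strings}
Let $\lambda,\mu$ be regular dominant integral weights. If $\nu\in\Gamma(\lambda,\mu)$ and $\beta\in K$, then $\nu-\beta\in\Gamma(\lambda,\mu)$.
\end{theorem}

For untwisted affine algebras a sharper statement follows from the action of the coset Virasoro algebra on the multiplicity spaces \cite{KW}. That action is a basic tool in \cite{BK,Res,JK}, and it is not available in indefinite type.

The idea of our proof is as follows. By Littelmann's rule \cite{Lit}, a point of $\Gamma(\lambda,\mu)$ is the endpoint of a dominant path whose velocities $w\mu$ decrease in the Bruhat order. If $w$ is very long, then the velocity $w\mu$ covers a given distance in almost no time, and $w$ can be chosen above any prescribed element. So we may insert many short pieces at the start of the path. We arrange that they spiral closely around the direction $-\beta$, and that their net effect is exactly the translation by $-\beta$. To deduce Theorem~\ref{thm:main}(a) we follow the polyhedral approach of \cite{JK}: it remains to treat the vertices of $\Pi(\rho,\rho)$.

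The same argument finds all regular pairs with $\Gamma(\lambda,\mu)=\Pi(\lambda,\mu)$; see Theorem~\ref{thm:full}. Parts (b) and (c) are proved in \S\ref{sec:counter} by a comparison with parabolic Verma modules, and the Appendix works out the case of $A_2^{(2)}$.

Our results leave two questions open. We do not classify the algebras for which \eqref{E:Kostant} holds, and in particular we add nothing to Kostant's original conjecture in finite type. Also, the integer $N$ which we obtain in part (a) depends on $\nu$.

\subsection*{Notation}
Our reference for Kac--Moody algebras is \cite{Kac}. The Cartan matrix is $A=(a_{ij})$ with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The Chevalley generators $e_i$ and $f_i$ generate the subalgebras $\fn$ and $\fn^-$. For a weight $\lambda$ we write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. It is dominant if all $\lambda_i\ge0$, and regular dominant if all $\lambda_i>0$. The relation $\nu\le\lambda$ means that $\lambda-\nu\in\sum_i\bZ_{\ge0}\alpha_i$. The Weyl group $W$ has simple reflections $s_i$, length function $\ell$, and Bruhat order $\le$.

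For $J\subset I$, let $A_J$, $W_J$ and $\fg_J$ be the corresponding submatrix, parabolic subgroup, and subalgebra generated by $e_j,f_j$ $(j\in J)$. Let $E_J=\sum_{j\in J}\bQ\alpha_j$. We call $J$ \emph{spherical} if $W_J$ is finite. In this case $w_J$ is the longest element of $W_J$, and $V_J(\lambda)$ is the irreducible $\fg_J$-module with highest weight $(\lambda_j)_{j\in J}$.

\section{Tensor products via Bruhat chains}\label{sec:prelim}
In this section we collect the standard facts about \eqref{E:decomp} which we need, and we restate Littelmann's rule in terms of rational paths.

\subsection{Highest weight vectors}
By \cite[Cor.~10.4]{Kac}, the module $V(\lambda)$ is the quotient of $U(\fn^-)$ by the left ideal generated by the elements $f_i^{\lambda_i+1}$. Let $V(\lambda)^\vee$ be its graded dual. A highest weight vector of weight $\nu$ in $V(\lambda)\otimes V(\mu)$ is the same as an $\fn$-linear map $V(\lambda)^\vee\to V(\mu)$ of weight $\nu$. Such a map is determined by the image of the lowest weight vector. This gives the classical formula
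\begin{equation}\label{E:PRV}
m_{\lambda,\mu}^\nu=\dim\{v\in V(\mu)_{\nu-\lambda}: e_i^{\lambda_i+1}v=0\text{ for all }i\in I\}.
\end{equation}
In particular, if $J$ is spherical and $\lambda+\mu-\nu\in\sum_{j\in J}\bZ_{\ge0}\alpha_j$, then
\begin{equation}\label{E:Levi}
m_{\lambda,\mu}^\nu=[V_J(\lambda)\otimes V_J(\mu):V_J(\nu)].
\end{equation}

The next lemma is well known; cf.~\cite{BK}.

\begin{lemma}\label{lem:semigroup}
The triples $(\lambda,\mu,\nu)$ with $m_{\lambda,\mu}^\nu\ne0$ form a semigroup. Hence $\Gamma(\lambda,\mu)$ is closed under rational convex combinations.
\end{lemma}

\begin{proof}
Each $V(\lambda)^\vee$ is a subspace of the graded dual $\mathcal O$ of $U(\fn^-)$, which is a polynomial algebra. The product of $\mathcal O$ restricts to the map dual to the embedding $V(\lambda+\lambda')\subset V(\lambda)\otimes V(\lambda')$, so this restriction is $\fg$-equivariant. Now $m_{\lambda,\mu}^\nu\ne0$ if and only if $V(\lambda)^\vee\otimes V(\mu)^\vee$ has a nonzero $\fn^-$-invariant vector of weight $-\nu$. The product of two such vectors is invariant, and it is nonzero because $\mathcal O\otimes\mathcal O$ is a domain.
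\end{proof}

\subsection{Rational paths}
Let $\mu$ be a regular dominant integral weight.

\begin{defin}
A \textbf{rational path} of shape $\mu$ consists of a chain $u_1\ge\dots\ge u_s$ in $W$ and positive rational numbers $\tau_1,\dots,\tau_s$ with sum $1$. We call the $u_k$ its \textbf{directions} and the $\tau_k$ its \textbf{durations}. The path is \textbf{$\lambda$-dominant} if all the points
\[\lambda+\tau_1u_1\mu+\dots+\tau_ku_k\mu\qquad(0\le k\le s)\]
are dominant. The last of these points is its \textbf{endpoint}.
\end{defin}

Equal directions may be merged. The Lakshmibai--Seshadri (LS) paths of shape $\mu$ are the rational paths which satisfy an integrality condition. For each $k<s$ there must be a saturated Bruhat chain from $u_k$ to $u_{k+1}$, all of whose steps $v>s_\gamma v$ satisfy $(\tau_1+\dots+\tau_k)\langle v\mu,\gamma^\vee\rangle\in\bZ$.

\begin{theorem}[Littelmann \cite{Lit}]\label{thm:Lit}
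The weights of $V(\mu)$, counted with multiplicity, are the sums $\sum_k\tau_ku_k\mu$ over the LS paths of shape $\mu$. The multiplicity $m_{\lambda,\mu}^\nu$ is the number of $\lambda$-dominant LS paths of shape $\mu$ with endpoint $\nu$.
\end{theorem}

If $N$ clears the denominators of the durations, then a rational path of shape $\mu$ is an LS path of shape $N\mu$. We obtain two consequences.

\begin{corol}\label{cor:paths}
The set $\Gamma(\lambda,\mu)$ is the set of endpoints of the $\lambda$-dominant rational paths of shape $\mu$.
\end{corol}

\begin{corol}\label{cor:block}
Let $J$ be spherical and let $\kappa$ be an integral weight with $\kappa_j>0$ for all $j\in J$. Every point of $\conv(W_J\kappa)\cap(\kappa+E_J)$ is a rational convex combination of $x_1\kappa,\dots,x_s\kappa$ for some chain $x_1\ge\dots\ge x_s$ in $W_J$.
\end{corol}

\begin{proof}
Let $y$ be such a point, and choose $N$ so that $N(\kappa-y)$ is in the root lattice of $\fg_J$. Then $Ny$ restricts to a weight of $V_J(N\kappa)$. Apply the first part of Theorem~\ref{thm:Lit} to $\fg_J$.
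\end{proof}

\section{Long elements in infinite Weyl groups}\label{sec:long}
In this section we describe the extremal rays of $K$, and we construct the directions which will be inserted into a path.

\subsection{The extremal rays of $K$}
We use the following part of Vinberg's trichotomy \cite[Thm.~4.3]{Kac}. Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{lem:Vinberg}
Let $A'$ be an indecomposable generalized Cartan matrix. If some vector $b\ge0$ satisfies $A'b\ge0$ and $A'b\ne0$, then $A'$ and its transpose are of finite type. If $A'$ is of finite type, then it is invertible, and $A'b\ge0$ implies $b\ge0$.
\end{lemma}

\begin{lemma}\label{lem:rays}
Let $\beta=\sum b_i\alpha_i$ span an extremal ray of $K$, and let $S$ be its support. Then $S$ is connected and $W_S$ is infinite. Moreover $S=J\sqcup\{0\}$ for some node $0$, where $J$ is nonempty and spherical, and $W_J$ fixes $\beta$.
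\end{lemma}

\begin{proof}
The part of $\beta$ supported on a connected component of $S$ lies in $K$, so $S$ is connected. Since $A_Sb\le0$ and $b\ne0$, Lemma~\ref{lem:Vinberg} shows that $W_S$ is infinite. In particular $|S|\ge2$.

For nonnegative vectors supported in $S$, the inequalities $(Ab)_i\le0$ with $i\notin S$ hold automatically. Thus near $\beta$ the face $K\cap E_S$ is defined by $A_Sb\le0$. By extremality, at least $|S|-1$ of these inequalities are equalities at $\beta$. So there is a node $0\in S$ such that $\beta$ vanishes on $\alpha_j^\vee$ for all $j\in J=S\setminus\{0\}$.

Let $J'$ be a connected component of $J$. The matrix $A_{J'}$ sends $(b_j)_{j\in J'}$ to $(-a_{j0}b_0)_{j\in J'}$. This vector is nonnegative, and it is nonzero because $S$ is connected. By Lemma~\ref{lem:Vinberg}, $J'$ is spherical.
\end{proof}

\subsection{Elements of large depth}\label{sec:depth}
Fix $S=J\sqcup\{0\}$ as in Lemma~\ref{lem:rays}, and an integral weight $\eta$ with $\eta_i\ge1$ for all $i\in S$. For $w\in W_S$, define the \emph{depth} $d_\eta(w)$ to be the coefficient of $\alpha_0$ in $\eta-w\eta$.

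\begin{lemma}\label{lem:linear}
There is a constant $C_0$ such that $|\langle w\eta,\alpha_i^\vee\rangle|\le C_0(1+d_\eta(w))$ for all $w\in W_S$ and $i\in I$.
\end{lemma}

\begin{proof}
Let $\fu\subset\fg_S$ be the sum of the negative root spaces whose roots involve $\alpha_0$. This Lie algebra is generated by the $\fg_J$-submodule $U_1$ generated by $f_0$. Since $J$ is spherical, $U_1$ is finite dimensional. The irreducible $\fg_S$-module of highest weight $\eta$ equals $U(\fu)V_J(\eta)$, and $w\eta$ is one of its weights. Hence $w\eta$ is the sum of a point of $\conv(W_J\eta)$ and of $d_\eta(w)$ roots occurring in $U_1$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $v\in W_S$ and $j\in J$, and let $R$ be a positive integer. There is an element $w\in W_S$, minimal in its coset $W_Jw$, such that
\begin{enumerate}
\item $w\ge v$;
\item $d_\eta(w)\ge R$;
\item $|\langle xw\eta,\alpha_j^\vee\rangle|\ge R$ for some $x\in W_J$.
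\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a positive real coroot of $\fg_S$. It does not vanish on all $\alpha_i$ with $i\in S$. Since $W_S$ is infinite, Lemma~\ref{lem:Vinberg}, applied to the transpose of $A_S$, gives $i\in S$ with $\langle\alpha_i,\gamma\rangle<0$. Then $s_i\gamma$ is positive and $\langle\eta,s_i\gamma\rangle\ge\langle\eta,\gamma\rangle+1$. By iteration, for every real coroot $\gamma$ of $\fg_S$, of either sign, there is $y\in W_S$ with $\ell(y)\le R$ and $|\langle y\eta,\gamma\rangle|\ge R$.

Let $c$ be the product of the $s_i$, $i\in S$, in some order. For $n\ge1$ choose $y$ as above for $\gamma=c^{-n}\alpha_j^\vee$, and let $w$ be the minimal element of $W_Jc^ny$. Then (3) holds.

The group $W_S$ is irreducible and infinite, so by a theorem of Speyer \cite{Spe} the word $c^n$ is reduced. We pass from $c^n$ to $w$ by at most $M=R+\ell(w_J)$ multiplications by simple reflections, on the right or on the left. By the exchange property, each of them adds one letter to a reduced word or deletes one letter from it. Hence some reduced word of $w$ has $c^{n-M}$ as a subword. If $n-M\ge\ell(v)$, then this word also has a reduced word of $v$ as a subword, which gives (1).

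Finally, apply the letters of this reduced word to $\eta$ from right to left. Each letter $s_i$ subtracts a positive integer multiple of $\alpha_i$. Thus $d_\eta(w)\ge n-M$, and (2) holds for large $n$.
\end{proof}

\section{Imaginary strings}\label{sec:strings}
In this section we prove Theorem~\ref{thm:strings}, by replacing a short initial segment of a rational path.

\begin{proof}[Proof of Theorem~\ref{thm:strings}]
The cone $K$ is pointed, rational and polyhedral. So it suffices to show that $\nu-t\beta\in\Gamma(\lambda,\mu)$ when $\beta$ spans an extremal ray of $K$ and $t\in\bQ_{>0}$. Let $S=J\sqcup\{0\}$ be as in Lemma~\ref{lem:rays}, put $p=|J|$, and scale $\beta$ so that the coefficient of $\alpha_0$ is $1$.

\smallskip
\emph{Step 1: the initial direction.}
By Corollary~\ref{cor:paths} there is a $\lambda$-dominant rational path with directions $u_1\ge\dots\ge u_s$, durations $\tau_1,\dots,\tau_s$ and endpoint $\nu$. Write $u_1=u'u''$, where $u'\in W_S$ and $u''$ is minimal in $W_Su_1$. The map $w\mapsto wu''$ from $W_S$ to $W$ preserves the Bruhat order. The weight $\eta=u''\mu$ satisfies $\eta_i\ge1$ for $i\in S$, so \S\ref{sec:depth} applies to it.

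Let $z=u_1\mu=u'\eta$ be the initial velocity, and write
\[z=z^0+\sum_{j\in J}c_j\alpha_j,\qquad c_j\in\bQ,\quad z^0\text{ fixed by }W_J.\]
For $w\in W_S$ put $d(w)=d_\eta(w)-d_\eta(u')$. This number depends only on the coset $W_Jw$. The unique $W_J$-fixed point of $w\eta+E_J$ is $z^0-d(w)\beta$. By Lemma~\ref{lem:linear} there is a constant $C$ such that
\begin{equation}\label{E:bound}
|\langle w\eta,\alpha_i^\vee\rangle|\le C\,d(w)\qquad\text{for all $i\in I$, whenever }d(w)\ge1 .
\end{equation}

Since $\lambda_i\ge1$ for all $i$, we can fix an integer $T\ge1$ such that
\begin{equation}\label{E:T}
t/T<\tau_1,\qquad \langle\lambda+\tau z,\alpha_i^\vee\rangle\ge\tfrac12\quad\text{for all } i\in I\text{ and }0\le\tau\le t/T .
\end{equation}
We also fix an integer $k\ge1$ such that $\varepsilon=t/k$ satisfies $C\varepsilon\le\frac12$.

\smallskip
\emph{Step 2: blocks.}
We claim that for all $v\in W_S$ and $j\in J$ there is $w\in W_S$, minimal in $W_Jw$, with $w\ge v$ and $d(w)\ge T$, and such that
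\begin{equation}\label{E:average}
z^0+p\,c_j\alpha_j-d(w)\beta\ \in\ \conv(W_Jw\eta).
\end{equation}
Translate the polytope on the right so that its center $z^0-d(w)\beta$ becomes the origin. It is then the product, over the connected components $J'$ of $J$, of the convex hulls of $W_{J'}$-orbits in $E_{J'}\otimes\mathbb R$. Each factor contains the origin. The group $W_{J'}$ acts irreducibly and nontrivially. By compactness, the convex hull of the orbit of a unit vector therefore contains a ball about the origin, of radius independent of the vector. If $w$ satisfies condition (3) of Lemma~\ref{lem:long}, it follows that the factor with $j\in J'$ contains a ball about the origin of radius at least a fixed positive multiple of $R$. So Lemma~\ref{lem:long}, with $R$ large, proves the claim.

For such $w$ we have $(w\eta)_i>0$ for all $i\in J$. By Corollary~\ref{cor:block}, the left side of \eqref{E:average} equals $\sum_a\sigma_ax_aw\eta$, where $x_1\ge x_2\ge\cdots$ is a chain in $W_J$ and the $\sigma_a$ are positive rational numbers with sum $1$. We call the chain
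\[x_1wu''\ge x_2wu''\ge\cdots\]
a \emph{block of type $j$}. It lies between $w_Jwu''$ and $wu''$. To run the block for time $\sigma$ means to give the direction $x_awu''$ the duration $\sigma\sigma_a$.

\smallskip
\emph{Step 3: the new path.}
We construct a sequence of $kp$ blocks, divided into $k$ consecutive \emph{rounds}. Each round has one block of every type $j\in J$. The blocks are chosen from last to first. For the last block we use $v=u'$ in Step 2. For any other block we use $v=w_Jw$, where $w$ is the element chosen for the next block. Then the directions of all the blocks, followed by $u_1,\dots,u_s$, form a decreasing chain.

Consider one round, with chosen elements $w^{(j)}$, $j\in J$. Put
\[D=\sum_{j\in J}d(w^{(j)})\ge pT,\]
and run each of its blocks for time $\sigma=\varepsilon/D$. The round lasts $p\sigma\le\varepsilon/T$, and its displacement is
\begin{equation}\label{E:round}
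\sigma\sum_{j\in J}\bigl(z^0+p\,c_j\alpha_j-d(w^{(j)})\beta\bigr)=p\sigma z-\varepsilon\beta .
\end{equation}
The $k$ rounds together last some time $\tau\le t/T<\tau_1$, and their total displacement is $\tau z-t\beta$. After them we follow $u_1,\dots,u_s$ with durations $\tau_1-\tau,\tau_2,\dots,\tau_s$. The result is a rational path of shape $\mu$ with endpoint $\nu-t\beta$.

\smallskip
\emph{Step 4: dominance.}
By \eqref{E:round}, each round begins at a point $\lambda+\tau'z-t'\beta$ with $0\le\tau'\le t/T$ and $t'\ge0$. The weight $-\beta$ is dominant, so by \eqref{E:T} this point takes a value $\ge\frac12$ on every simple coroot. By \eqref{E:bound}, during the round each such value changes by at most $\sigma CD=C\varepsilon\le\frac12$. Thus the path stays dominant during all the rounds. After the last round it is the translate of the old path by the dominant weight $-t\beta$. Hence the new path is $\lambda$-dominant, and Corollary~\ref{cor:paths} gives $\nu-t\beta\in\Gamma(\lambda,\mu)$.
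\end{proof}

\begin{remark}
No larger cone has the property in Theorem~\ref{thm:strings}, because $-K$ is the recession cone of $\Pi(\lambda,\mu)$. The theorem makes no regularity assumption on $\nu$. We need this in the next section, where $\nu$ is a vertex of $\Pi(\lambda,\mu)$.
\end{remark}

\section{Kostant's statement up to dilation}\label{sec:Kostant}
In this section $\lambda$ and $\mu$ are regular dominant integral weights. For a spherical subset $J$, let $\nu^J$ be the unique point of $\lambda+\mu+E_J$ which vanishes on $\alpha_j^\vee$ for all $j\in J$. By Lemma~\ref{lem:Vinberg}, the coefficients of $\lambda+\mu-\nu^J$ are nonnegative. It follows that $\nu^J\in\Pi(\lambda,\mu)$. For affine algebras, the next lemma should be compared with \cite{JK}.

\begin{lemma}\label{lem:vertices}
Every point of $\Pi(\lambda,\mu)$ has the form $\nu-\beta$, where $\nu$ is a rational convex combination of the points $\nu^J$ and $\beta\in K$.
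\end{lemma}

\begin{proof}
Write the points as $\lambda+\mu-\sum b_i\alpha_i$. Then $\Pi(\lambda,\mu)$ is the pointed rational polyhedron given by
\[b_i\ge0,\qquad (Ab)_i\le\lambda_i+\mu_i\qquad(i\in I).\]
By the Minkowski--Weyl theorem it suffices to show that each vertex is one of the $\nu^J$. If $b_i=0$, then $(Ab)_i\le0<\lambda_i+\mu_i$. So for each $i$ at most one of the two inequalities is an equality, and at a vertex exactly one is. Let $J$ be the support of a vertex $b$. Then $(Ab)_j=\lambda_j+\mu_j>0$ for all $j\in J$. By Lemma~\ref{lem:Vinberg}, applied to each connected component, $J$ is spherical. Hence the vertex is $\nu^J$.
\end{proof}

The case $\lambda=\mu=\rho$ of the following result is Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:full}
The equality $\Gamma(\lambda,\mu)=\Pi(\lambda,\mu)$ holds if and only if $\lambda_i=\mu_i$ for all $i$, and $\lambda_i=\lambda_j$ whenever $a_{ij}=a_{ji}=-1$.
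\end{theorem}

\begin{proof}
Suppose that $\nu^J\in\Gamma(\lambda,\mu)$. By \eqref{E:Levi}, the modules $V_J(N\lambda)$ and $V_J(N\mu)$ are dual for some $N$. For $J=\{i\}$ this gives $\lambda_i=\mu_i$. For $J=\{i,j\}$ of type $A_2$ it gives $\lambda_i=\mu_j$. So the conditions are necessary.

Assume now that they hold, and let $J$ be spherical. The involution $-w_J$ preserves each connected component of $J$, and it acts trivially on the components which are not simply laced. On a simply laced component the numbers $\lambda_j=\mu_j$ are all equal. Therefore $\lambda+w_J\mu$ vanishes on $\alpha_j^\vee$ for all $j\in J$, which means that $\nu^J=\lambda+w_J\mu$. The path with the single direction $w_J$ is $\lambda$-dominant, so $\nu^J\in\Gamma(\lambda,\mu)$. We conclude by Lemma~\ref{lem:semigroup}, Theorem~\ref{thm:strings} and Lemma~\ref{lem:vertices}.
\end{proof}

\section{The dilation cannot be removed}\label{sec:counter}
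In this section we express certain multiplicities for $\fg$ in terms of a finite-dimensional subalgebra, and we deduce parts (b) and (c) of Theorem~\ref{thm:main}.

\subsection{Multiplicities at small depth}
Let $J$ be any spherical subset, let $0$ denote a node outside $J$, and put $S=J\sqcup\{0\}$. As before, let $\fu\subset\fg_S$ be the sum of the negative root spaces whose roots involve $\alpha_0$. Grade $U(\fu)=\bigoplus_{d\ge0}U_d$ by the coefficient of $-\alpha_0$. Each $U_d$ is a finite-dimensional $\fg_J$-module, and $U_1=V_J(-\alpha_0)$.

\begin{prop}\label{prop:depth}
Let $\lambda,\mu,\nu$ be dominant integral weights with
\[\lambda+\mu-\nu\in d\alpha_0+\sum_{j\in J}\bZ_{\ge0}\alpha_j,\qquad d\in\bZ,\quad 0\le d\le\min(\lambda_0,\mu_0).\]
Then $m_{\lambda,\mu}^\nu=[V_J(\lambda)\otimes V_J(\mu)\otimes U_d:V_J(\nu)]$. If in addition $d\le-a_{0j}$ for every $j\in J$ adjacent to $0$, then $U_d\simeq U_1^{\otimes d}$.
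\end{prop}

\begin{proof}
Let $M$ be the sum of the weight spaces of $V(\mu)$ with weights in $\mu-d\alpha_0+E_J$. The module $V(\mu)$ is the quotient of the parabolic Verma module induced from $V_J(\mu)$ by the submodule generated by the highest weight vectors $f_i^{\mu_i+1}v_\mu$, $i\notin J$. Since $d\le\mu_0$, this submodule has no weights in $\mu-d\alpha_0+E_J$. Hence $M\simeq U_d\otimes V_J(\mu)$ as a $\fg_J$-module.

The operators $e_i$ with $i\notin S$ vanish on $M$. So does $e_0^{\lambda_0+1}$, because $d\le\lambda_0$. Thus only the conditions with $i\in J$ remain in \eqref{E:PRV}. By the same formula for $\fg_J$, the space which they define has dimension $[V_J(\lambda)\otimes M:V_J(\nu)]$.

For the last claim, form the semidirect product of $\fn^-\cap\fg_J$ with the free Lie algebra on $U_1$. It is presented by the generators $f_i$ $(i\in S)$ and all their Serre relations, except the relations $(\operatorname{ad}f_0)^{1-a_{0j}}f_j=0$ with $j$ adjacent to $0$. By the Gabber--Kac theorem \cite[Thm.~9.11]{Kac}, imposing these last relations gives $\fn^-\cap\fg_S$. They have degree $1-a_{0j}>d$, so $U(\fu)$ agrees with the tensor algebra of $U_1$ in degree $d$.
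\end{proof}

\subsection{Missing components}
We first use Proposition~\ref{prop:depth} with $d=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Label two nodes so that $a_{10}=-m$ with $m\ge4$, and take $J=\{1\}$. Put $b=\lfloor m/2\rfloor+1$ and
\[\nu=2\rho-\alpha_0-b\alpha_1 .\]
Then $\nu_1=m+2-2b$ is the remainder of $m$ modulo $2$. Also $\nu_0=-b\,a_{01}>0$, and $\nu_i\ge2$ for all other $i$. So $\nu$ is dominant.

Write $L_r$ for the irreducible $\mathfrak{sl}_2$-module of highest weight $r$. Proposition~\ref{prop:depth} gives $m_{\rho,\rho}^\nu=[L_1\otimes L_1\otimes L_m:L_{\nu_1}]$. Every constituent of this product has highest weight at least $m-2\ge2$. Hence $m_{\rho,\rho}^\nu=0$.
\end{proof}

\begin{remark}
Every dominant $\nu\le2\rho$ is a weight of $V(2\rho)$, by \cite[Prop.~11.2]{Kac}. So \eqref{E:Kostant} cannot be repaired by restricting it to the weights of $V(2\rho)$.
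\end{remark}

\begin{example}
Entries equal to $-3$ can also cause a failure. Take $I=\{0,1,2\}$ and
\[A=\begin{pmatrix}2&-3&-3\\-3&2&-1\\-3&-1&2\end{pmatrix},\qquad \nu=2\rho-\alpha_0-5\alpha_1-5\alpha_2 .\]
Then $(\nu_0,\nu_1,\nu_2)=(30,0,0)$. For $J=\{1,2\}$ we have $U_1=V_J(3\rho)$. This self-dual module does not occur in $V_J(\rho)\otimes V_J(\rho)$, so $m_{\rho,\rho}^\nu=0$.
\end{example}

\subsection{The size of the dilation}
Dilating by $N$ replaces $d=1$ by $d=N$, and this is still within the range of Proposition~\ref{prop:depth}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $J=\{1,\dots,n-1\}$ be a diagram of type $A_{n-1}$, numbered along the path. Attach a node $0$ to the node $1$ only, with $a_{01}=a_{10}=-m$ and $m=4n^2$. Then $\fg_J=\mathfrak{sl}_n$ and $U_1=\Sym^m\bC^n$. Put
\[\nu=2\rho-\alpha_0-4n\sum_{j=1}^{n-1}(n-j)\alpha_j .\]
We have $\nu_j=2$ for $j\in J$, and $\nu_0=4n(n-1)m$. So $\nu$ is regular dominant. For $1\le N\le m$, Proposition~\ref{prop:depth} gives
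\begin{equation}\label{E:N}
m_{N\rho,N\rho}^{N\nu}=\bigl[V_J(N\rho)\otimes V_J(N\rho)\otimes(\Sym^m\bC^n)^{\otimes N}:V_J(2N\rho)\bigr].
\end{equation}
By Young's rule, the constituents of $(\Sym^m\bC^n)^{\otimes N}$ correspond to the partitions $\kappa$ of $mN$ which have at most $n$ rows and dominate $(m^N)$.

Let $N<n$, and let $\theta^\vee$ be the highest coroot of $\fg_J$. The first row of such a partition has length at least $m$, and its $n$-th row is empty. Thus $\langle\kappa,\theta^\vee\rangle\ge m$. On the other hand, a constituent which contributes to \eqref{E:N} occurs in $V_J(N\rho)\otimes V_J(N\rho)\otimes V_J(2N\rho)$, because $V_J(N\rho)$ is self-dual. It therefore satisfies $\langle\kappa,\theta^\vee\rangle\le4N(n-1)<m$. So \eqref{E:N} vanishes.

Let $n\le N\le2n-1$. The rectangle with $n$ rows of length $mN/n$ dominates $(m^N)$, so the trivial module is a constituent. Since $V_J(2N\rho)\subset V_J(N\rho)\otimes V_J(N\rho)$, the multiplicity \eqref{E:N} is nonzero. Every integer $N\ge n$ is a sum of integers in this range, and Lemma~\ref{lem:semigroup} completes the proof.
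\end{proof}

\appendix
\section{The algebra $A_2^{(2)}$}
Here $a_{01}=-1$ and $a_{10}=-4$. The null root is $\delta=\alpha_0+2\alpha_1$, and $K=\bQ_{\ge0}\delta$. The vertices of $\Pi(\rho,\rho)$ are $2\rho$, $2\rho-\alpha_0$ and $2\rho-\alpha_1$.

Take $J=\{1\}$, so that $U_1=L_4$. Since $L_1\otimes L_1\otimes L_4=L_6\oplus L_4^{\oplus2}\oplus L_2$, Proposition~\ref{prop:depth} gives the following multiplicities for the dominant weights $\nu=2\rho-\alpha_0-b\alpha_1$.
\[
\begin{array}{c|cccc}
b&0&1&2&3\\ \hline
(\nu_0,\nu_1)&(0,6)&(1,4)&(2,2)&(3,0)\\
m_{\rho,\rho}^\nu&1&2&1&0
\end{array}
\]
The missing weight is $\nu=(2\rho-\alpha_1)-\delta$, the first point below the vertex $2\rho-\alpha_1$ on its imaginary string.

By the Poincar\'e--Birkhoff--Witt theorem, $U_N$ contains $\Sym^NL_4$. Binary quartics have invariants of degrees $2$ and $3$, so $U_N$ contains $L_0$ for all $N\ge2$. Therefore
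\[m_{N\rho,N\rho}^{N\nu}=[L_N\otimes L_N\otimes U_N:L_0]\ne0\quad\Longleftrightarrow\quad N\ge2 .\]

\begin{thebibliography}{CKM}

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Triple multiplicities for $sl(r+1)$ and the spectrum of the exterior algebra of the adjoint representation}, J.~Algebraic Combin. \textbf{1} (1992), 7--22.

\bibitem[BJ]{BJ} R.~Biswal and S.~Jeralds, \emph{Components of $V(m\rho)\otimes V(n\rho)$}, arXiv:2605.29802.

\bibitem[BK]{BK} M.~Brown and S.~Kumar, \emph{A study of saturated tensor cone for symmetrizable Kac--Moody algebras}, Math. Ann. \textbf{360} (2014), 901--936.

\bibitem[CKM]{CKM} R.~Chiriv\`{\i}, S.~Kumar and A.~Maffei, \emph{Components of $V(\rho)\otimes V(\rho)$}, Transform. Groups \textbf{22} (2017), 645--650.

\bibitem[JK]{JK} S.~Jeralds and S.~Kumar, \emph{Components of $V(\rho)\otimes V(\rho)$ and dominant weight polyhedra for affine Kac--Moody Lie algebras}, available on arXiv (2022).

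\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KW]{KW} V.~G.~Kac and M.~Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. \textbf{70} (1988), 156--236.

\bibitem[KM]{KM} M.~Kapovich and J.~J.~Millson, \emph{Structure of the tensor product semigroup}, Asian J.~Math. \textbf{10} (2006), 493--539.

\bibitem[Lit]{Lit} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. \textbf{116} (1994), 329--346.

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Res]{Res} N.~Ressayre, \emph{On the tensor semigroup of affine Kac--Moody Lie algebras}, J.~Amer. Math. Soc. \textbf{35} (2022), 309--360.

\bibitem[Spe]{Spe} D.~E.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

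\end{thebibliography}
\end{document}
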